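\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\fpt}{fpt}

\begin{document}

\title{On the possible shapes of constancy regions for mixed test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
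P\'erez proved that the regions on which the mixed test ideals
$\tau(\fa_1^{t_1}\cdots\fa_n^{t_n})$ are constant are the fibers of a
$p$-fractal function. We prove the converse: every monotone, right continuous
$p$-fractal partition of a cube is, after rescaling, the partition into
constancy regions for $n$ hypersurfaces in an affine space over $\FF_p$.
We also determine the set of all $F$-pure thresholds of hypersurfaces in
characteristic $p$. It consists of the rational numbers in $(0,1]$ that avoid
the intervals excluded by Blickle, Musta\c{t}\u{a} and Smith.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to decide which pictures can appear when one
records how mixed test ideals vary with their exponents.

In characteristic zero the possible pictures are simple. For nonzero ideals
$\fa_1,\ldots,\fa_n$ on a smooth complex variety, one log resolution computes
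all the mixed multiplier ideals $\mathcal{J}(\fa_1^{t_1}\cdots\fa_n^{t_n})$.
These ideals can therefore change only across a locally finite family of
rational hyperplanes; see \cite{Laz}, and \cite{AAD} for a detailed study on
surfaces.

In characteristic $p>0$ the role of multiplier ideals is played by the test
ideals of Hara and Yoshida \cite{HY}. For one ideal in a regular ring
essentially of finite type over an $F$-finite field, Blickle, Musta\c{t}\u{a}
and Smith showed that the test ideal jumps only at a discrete set of rational
numbers \cite{BMS}. For several ideals the analogy breaks down. P\'erez found
that for the two plane curves $x+y=0$ and $xy=0$ the first wall is a staircase
with infinitely many steps. He also proved that, over a finite field, the
constancy regions are always the fibers of a \emph{$p$-fractal} in the sense of
Monsky and Teixeira \cite{Per,MT}. This means that if we cut a cube into
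subcubes of side $p^{-e}$ and magnify them, then only finitely many different
pictures appear as $e$ varies. Carvajal-Rojas and St\"abler have extended this
theorem to Cartier modules \cite{CS}. Particular regions and their volumes
have been studied in \cite{HT,BNR,BL}.

These results leave open whether $p$-fractality is the right description, or
only a first restriction on a much smaller class of shapes. Two further
restrictions are immediate: test ideals shrink as the exponents grow, and they
do not change when the exponents are increased slightly. We show that locally
there are no others. We write $\fa^t=\fa_1^{t_1}\cdots\fa_n^{t_n}$.

\begin{thm*}
$[$Theorem \ref{thm:main}$]$ Let $\Lambda$ be a finite partially ordered set,
and let $\varphi:[0,1)^n\to\Lambda$ be an order reversing, right continuous
$p$-fractal. Then there are polynomials $f_1,\ldots,f_n$ over $\FF_p$, a
vector $b\in\NN^n$ and an integer $e\geq0$ such that
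\[
\tau(f^{(b+t)/p^e})\subseteq\tau(f^{(b+t')/p^e})
\Longleftrightarrow\varphi(t)\leq\varphi(t')
\]
for all $t,t'\in[0,1)^n$. In particular, in the cube $(b+[0,1)^n)/p^e$ the
constancy regions are exactly the rescaled fibers of $\varphi$.
\end{thm*}

Thus the regions, and the containments between their test ideals, can be
prescribed at will. In the language of \cite{Vak}, mixed test ideals satisfy
Murphy's law. For instance, a constancy region can meet a cube in infinitely
many connected components, and the corners of a wall can form a Sierpi\'nski
carpet.

The theorem has a consequence that involves no rescaling. P\'erez builds the
constancy regions out of the sets
$B^J(\fa)=\{t\in\RR_{\geq0}^n\mid\tau(\fa^t)\not\subseteq J\}$, where $J$ is
an ideal. We show in Corollary \ref{cor:BJ} that a bounded set has this form
if and only if it is open, downward closed and $p$-fractal.

For a single hypersurface the first constancy region is the interval
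$[0,\fpt(f))$, where $\fpt(f)$ is the $F$-pure threshold. Every rational
number in $(0,1]$ is the log canonical threshold of a hypersurface. In
contrast, Blickle, Musta\c{t}\u{a} and Smith found infinitely many intervals
that contain no $F$-pure threshold \cite{BMS2}; see also \cite{Her}. Our
second result says that they found all the obstructions.

\begin{thm*}
$[$Theorem \ref{thm:fpt}$]$ A number $\lambda\in(0,1]$ is the $F$-pure
threshold of a polynomial in characteristic $p$ if and only if it is rational
and lies in none of the intervals
\[
\left(\frac{a}{p^e},\frac{a}{p^e-1}\right),\qquad e\geq1,\quad 0\leq a<p^e.
\]
\end{thm*}

In both theorems the number of variables depends on the data. For $n\geq2$ we
do not determine which sets occur as the \emph{whole} first constancy region;
see Remark \ref{rem:window}.

We use polynomials whose terms are monomials multiplied by independent
variables. Their test ideals are governed by integer programs in which
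addition is performed in base $p$ without carrying. This principle is not new.
It appears in the work of Hern\'andez \cite{Her2} and of Hern\'andez, Teixeira
and Witt \cite{HTW}, and linear programming was applied to thresholds by
Shibuta and Takagi \cite{ST}. Our contribution is to run it backwards, by
designing a program that simulates a given finite automaton. The linear
constraints describe discounted flows on the automaton, a device that we
borrow from the theory of Markov decision processes \cite[Section 6.9]{Put}.
By themselves they define a convex set. The main point is that the absence of
carries forces the flow to follow a single path for as long as this matters.

Section 2 recalls the facts that we need and computes the test ideals of our
polynomials. In Section 3 we attach a family of polyhedra to a $p$-fractal set
and prove that they recognize it. The main theorem is proved in Section 4, and
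the theorem on thresholds in Section 5. We end with some examples.

\section{Preliminaries}

We fix a prime $p$, and $\NN$ contains $0$. Vectors are compared coordinate by
coordinate, and $t<t'$ means that $t_i<t'_i$ for every $i$. We write
$\epsilon_i$ for the standard basis vectors and $\one$ for their sum.

Let $R$ be an $F$-finite regular domain of characteristic $p$, and let
$q=p^e$. For an ideal $\fb$, the ideal $\fb^{[1/q]}$ is characterized by
\[
\fb^{[1/q]}\subseteq J\Longleftrightarrow\fb\subseteq J^{[q]}.
\]
Suppose that $R$ is a polynomial ring over $\FF_p$, and write
$g=\sum_\mu g_\mu^q\,\mu$, where $\mu$ runs over the monomials with all
exponents less than $q$. Then by \cite[Proposition 2.5]{BMS}
\begin{equation}\label{eq:root}
(g)^{[1/q]}=(g_\mu\mid\mu).
\end{equation}

The \emph{mixed test ideal} of nonzero ideals $\fa_1,\ldots,\fa_n$ with
exponent $t\in\RR_{\geq0}^n$ is
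\[
\tau(\fa^t)=\bigcup_{e>0}
\big(\fa_1^{\lceil t_1p^e\rceil}\cdots\fa_n^{\lceil t_np^e\rceil}\big)^{[1/p^e]}.
\]
When $\fa_i=(f_i)$ we write $\tau(f^t)$. We use the following results, which
are Proposition 3.10, Lemma 4.3, Theorem 3.21 and Proposition 3.16 in the
arXiv version of \cite{Per}.

\begin{prop}\label{prop:facts}
Let $R$ be a regular domain essentially of finite type over a finite field.
\begin{enumerate}
\item If $t\leq t'$, then $\tau(\fa^{t'})\subseteq\tau(\fa^t)$. For fixed $t$,
equality holds for all $t'\geq t$ close enough to $t$.
\item We have $\tau(\fa^{t/q})=\tau(\fa^t)^{[1/q]}$.
\item If $\fa_i$ is generated by $m_i$ elements and $t_i\geq m_i$, then
$\tau(\fa^t)=\fa_i\,\tau(\fa^{t-\epsilon_i})$.
\item Only finitely many ideals $\tau(\fa^t)$ occur for $t$ in a bounded set.
\end{enumerate}
\end{prop}

For principal ideals and $b\in\NN^n$, parts (2) and (3) give
\begin{equation}\label{eq:principal}
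\tau(f^{(b+t)/q})=\big(f^b\,\tau(f^t)\big)^{[1/q]},
\qquad\text{and so}\qquad\tau(f^{b/q})=(f^b)^{[1/q]}.
\end{equation}

Let $C=[0,1)^n$ and $\Sigma=\{0,\ldots,p-1\}^n$. A \emph{word} is a finite
sequence $w=w_1\cdots w_m$ of elements of $\Sigma$. We write $|w|=m$ for its
length and $w_{j,i}$ for the $i$-th coordinate of $w_j$. The word represents
the point
\[
[w]=\sum_{j=1}^m p^{-j}w_j\in C.
\]
For a map $\varphi$ defined on $C$ and for a subset $B\subseteq C$ we put
\[
\varphi_w(t)=\varphi\big([w]+p^{-|w|}t\big),\qquad
B_w=\{t\in C\mid[w]+p^{-|w|}t\in B\}.
\]

\begin{defn}
A map $\varphi$ from $C$ to a finite set is a \emph{$p$-fractal} if there are
only finitely many distinct maps $\varphi_w$ on $C$. A map from $C$ to a
finite partially ordered set is \emph{admissible} if it is
\begin{enumerate}
\item order reversing;
\item right continuous, that is, for each $t\in C$ it is constant on
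$t+[0,\varepsilon)^n$ for some $\varepsilon>0$;
\item a $p$-fractal.
\end{enumerate}
A set $B\subseteq C$ is \emph{admissible} if its characteristic function is.
Equivalently, $B$ is downward closed and open in $C$, and there are only
finitely many sets $B_w$.
\end{defn}

\begin{rem}
For a function with finitely many rational values, this is the condition of
\cite{MT} that the $\varphi_w$ span a finite dimensional vector space. Indeed,
the elements of such a space are determined by their values at finitely many
points. As in \cite{MT}, we compare the $\varphi_w$ on the unit cube.
\end{rem}

The next statement is the form of P\'erez's theorem \cite[Theorem 4.6]{Per}
that we are going to invert. We recall how it follows from Proposition
\ref{prop:facts}.

\begin{prop}\label{prop:necessary}
Let $R$ be a regular domain essentially of finite type over a finite field.
For all $b\in\NN^n$ and $e\in\ZZ$, the map
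$\varphi(t)=\tau(\fa^{(b+t)/p^e})$ on $C$ is admissible, where ideals are
ordered by inclusion.
\end{prop}

\begin{proof}
By parts (1) and (4) of Proposition \ref{prop:facts}, we only need to check
that $\varphi$ is a $p$-fractal. For all but finitely many $w$ we have
$\varphi_w(t)=\tau(\fa^{(b'+t)/q})$ with $b'\in\NN^n$ and $q=p^{e+|w|}\geq1$.
Let $\fa_i$ have $m_i$ generators and put $b''_i=\min\{b'_i,m_i\}$. By parts
(2) and (3),
\[
\varphi_w(t)=\big(\fa^{b'-b''}\tau(\fa^{b''+t})\big)^{[1/q]}.
\]
So $\varphi_w$ is one of the finitely many maps $t\mapsto\tau(\fa^{b''+t})$,
followed by a map from its finite image to the finite set $\varphi(C)$. There
are finitely many such composites.
\end{proof}

We now describe the polynomials that we use. Let $T=T_1\sqcup\cdots\sqcup T_n$
be a finite set with each $T_i$ nonempty. We call the elements of $T_i$
\emph{tiles of color $i$}, and regard the elements of $\NN^T$ as multisets of
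tiles.

\begin{defn}
A \emph{tiling} of a word $w=w_1\cdots w_m$ is a sequence
$M_1,\ldots,M_m\in\NN^T$ in which $M_j$ has exactly $w_{j,i}$ tiles of color
$i$, for all $j$ and $i$. Its \emph{weight} is
$\omega=\sum_jp^{-j}M_j\in\RR^T$.
\end{defn}

Suppose that each tile $\theta$ has an exponent vector $c_\theta\in\NN^N$, and
put $c(\omega)=\sum_\theta\omega(\theta)c_\theta$. In the polynomial ring
$\FF_p[x_1,\ldots,x_N][y_\theta\mid\theta\in T]$ consider
\begin{equation}\label{eq:f}
f_i=\sum_{\theta\in T_i}y_\theta\,x^{c_\theta},\qquad i=1,\ldots,n.
\end{equation}
The following is a mixed version of a known computation; compare
\cite{Her2,HTW}.

\begin{lem}\label{lem:tilings}
For every word $w$, the ideal $\tau(f^{[w]})$ is generated by the monomials
$x^{\lfloor c(\omega)\rfloor}$, where $\omega$ runs over the weights of the
tilings of $w$.
\end{lem}

\begin{proof}
Let $m=|w|$ and $q=p^m$, so that $f^{q[w]}=\prod_j(f^{w_j})^{p^{m-j}}$. Since
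$w_{j,i}<p$, no multinomial coefficient in the expansion of $f^{w_j}$ vanishes
modulo $p$. Hence $f^{q[w]}$ is a sum, over all tilings of $w$, of nonzero
scalar multiples of $y^{q\omega}x^{qc(\omega)}$. The entries of the $M_j$ are
less than $p$. So the entries of $q\omega$ are less than $q$, and $q\omega$
determines the tiling. Different terms therefore contribute to different
monomials $\mu$ in \eqref{eq:root}, and the lemma follows from
\eqref{eq:principal}.
\end{proof}

\section{Some polyhedra associated to a $p$-fractal}

In this section we fix a nonempty admissible set $B\subseteq C$. We construct
tiles and linear inequalities on their weights that recognize the words $w$
with $[w]\in B$.

Let $\mathcal{S}$ be the finite collection of nonempty sets $B_w$. Each of
them is open and downward closed, so there is an integer $K\geq1$ such that
all of them contain $[0,p^{-K})^n$. Since $B$ is downward closed, it follows
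that
\begin{equation}\label{eq:open}
[w]\in B,\quad t\in C,\quad t<[w]+p^{-|w|-K}\one
\quad\Longrightarrow\quad t\in B.
\end{equation}
We put
\[
L=(n+1)K,\qquad Q=p^L,
\]
and call a word of length $L$ a \emph{block}.

\begin{defn}
Let $\Gamma$ be the following finite directed graph. Its vertices are the
pairs $(S,u)$, where $S\in\mathcal{S}$ and $u$ is a block with $[u]\in S$.
If $u$ is not the zero block, there is one edge from $(S,u)$ to each vertex of
the form $(S_u,u')$. If $u$ is the zero block, there is one edge from $(S,u)$
to every vertex. The vertices $(B,u)$ are called \emph{initial}.
\end{defn}

A vertex records the current state together with the block about to be read,
and an edge chooses the next block. Every vertex has an outgoing edge, because
$S_u\in\mathcal{S}$ and $0\in S_u$.

\begin{defn}
A \emph{flow from} a vertex $v$ is a nonnegative real function $F$ on the
edges such that, at every vertex $v'$,
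\begin{equation}\label{eq:flow}
\sum_{\alpha\text{ leaving }v'}F(\alpha)
=\delta_{v,v'}+\frac1Q\sum_{\alpha\text{ entering }v'}F(\alpha).
\end{equation}
\end{defn}

We write $1_\alpha$ for the characteristic function of an edge $\alpha$.

\begin{lem}\label{lem:flows}
Let $v$ be a vertex.
\begin{enumerate}
\item If $\alpha_0,\alpha_1,\ldots$ is an infinite path starting at $v$, then
$\sum_kQ^{-k}1_{\alpha_k}$ is a flow from $v$.
\item The values of a flow from $v$ add up to $Q/(Q-1)$. Its values on the
edges that do not leave $v$ add up to at most $1/(Q-1)$.
\item If $F$ is a flow from $v$ and $\alpha$ is an edge from $v$ to $v'$ with
$F(\alpha)\geq1$, then $Q(F-1_\alpha)$ is a flow from $v'$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow by substituting in \eqref{eq:flow}. Adding
\eqref{eq:flow} over all vertices gives the first assertion of (2). The second
follows because the edges leaving $v$ carry a total of at least $1$.
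\end{proof}

\begin{defn}\label{def:tiles}
A \emph{tile of color $i$} is a quadruple $\theta=(\alpha,h,i,l)$, where
$\alpha$ is an edge leaving some vertex $(S,u)$, and
\[
1\leq h\leq L,\qquad 1\leq l\leq u_{h,i}.
\]
Let $T$ be the set of tiles. For a vertex $v$, let $U_v\subseteq\RR^T$ be the
set of all $\omega$ for which there is a flow $F$ from $v$ with
\[
\omega(\theta)<p^{-h}F(\alpha)\qquad\text{for every tile }
\theta=(\alpha,h,i,l).
\]
\end{defn}

There are tiles of every color. Indeed, $B_w=C$ when $w$ consists of $K$
zeros, so $(C,u)$ is a vertex for every block $u$.

\begin{lem}\label{lem:inequalities}
There are an integer $N\geq1$, vectors $c_\theta\in\NN^N$ for $\theta\in T$,
and vectors $\beta_v\in p^n\NN^N$ for the initial vertices $v$, such that
\[
U_v=\{\omega\in\RR^T\mid c(\omega)<\beta_v\}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:flows}, the flows from $v$ form a nonempty rational
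polytope. Let $P_v\subseteq\RR_{\geq0}^T$ be its image under the map
$F\mapsto(p^{-h}F(\alpha))_{(\alpha,h,i,l)}$. Then $U_v$ is the interior of
the rational polyhedron $D_v=P_v-\RR_{\geq0}^T$. This polyhedron is cut out by
upper bounds on finitely many nonzero linear forms with nonnegative rational
coefficients.

Take as the coordinates of $c$ all the forms that occur for the various
initial vertices. Let $\beta_v$ be the vector of their maxima on $D_v$, which
are nonnegative rational numbers. Then $D_v=\{c\leq\beta_v\}$, and its
interior is $\{c<\beta_v\}$. Finally, multiply $c$ and all the $\beta_v$ by a
sufficiently divisible positive integer.
\end{proof}

The next two propositions say that the sets $U_v$ recognize $B$.

\begin{prop}\label{prop:complete}
If $[w]\in B$, then some tiling of $w$ has weight in $U_v$ for some initial
vertex $v$.
\end{prop}

\begin{proof}
After appending zeros, we may write $w=u^0u^1\cdots u^m$, where the $u^k$ are
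blocks and $u^m$ is zero. Since $B$ is downward closed,
$v_k=(B_{u^0\cdots u^{k-1}},u^k)$ is a vertex for $0\leq k\leq m$. The vertex
$v_0$ is initial, and for $k<m$ there is an edge $\alpha_k$ from $v_k$ to
$v_{k+1}$.

For $k<m$ and $1\leq h\leq L$, let $M_{kL+h}$ contain one copy of each tile of
the form $(\alpha_k,h,i,l)$. With no tiles in the last block, this is a tiling
of $w$. Its weight is
\[
\omega(\alpha,h,i,l)=p^{-h}F_0(\alpha),\qquad\text{where }
F_0=\sum_{k<m}Q^{-k}1_{\alpha_k}.
\]
The vertex $v_m$ is joined to every vertex. So for each edge $\alpha$ there is
an infinite path from $v_0$ that starts with $\alpha_0,\ldots,\alpha_{m-1}$
and later passes through $\alpha$. The average of the flows of these paths is
a flow from $v_0$ that exceeds $F_0$ on every edge. Hence $\omega\in U_{v_0}$.
\end{proof}

We need the converse for slightly more general objects. An \emph{overloaded
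tiling} of $w$ is a sequence $M_1,\ldots,M_{|w|}\in\NN^T$ in which, for all
$j$ and $i$, the number of tiles of color $i$ in $M_j$ is either equal to
$w_{j,i}$ or at least $Q$. Its weight is again $\sum_jp^{-j}M_j$.

\begin{prop}\label{prop:sound}
If some overloaded tiling of $w$ has weight in $U_v$ for some initial vertex
$v$, then $[w]\in B$.
\end{prop}

\begin{proof}
Put $t=[w]$, and set $w_j=0$ and $M_j=0$ for $j>|w|$. For $k\geq0$ let
\[
\omega_k=\sum_{j\geq1}p^{-j}M_{kL+j}.
\]
We extract a path in $\Gamma$ from the flow, one edge at a time, and compare
the word spelled by this path with $w$.

A \emph{stage $k$} consists of blocks $u^0,\ldots,u^k$ for which
$v_k=(B_{u^0\cdots u^{k-1}},u^k)$ is a vertex, a flow $F$ from $v_k$, and a
set $I\subseteq\{1,\ldots,n\}$. Writing $g=[u^0\cdots u^{k-1}]$, we require:
\begin{itemize}
\item[(a)] $[w_1\cdots w_{kL}]_i=g_i$ for $i\in I$, and $t_i<g_i$ for
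$i\notin I$;
\item[(b)] $\omega_k(\theta)<p^{-h}F(\alpha)$ for every tile
$\theta=(\alpha,h,i,l)$ with $i\in I$.
\end{itemize}
The hypothesis gives a stage $0$ with $I=\{1,\ldots,n\}$.

Suppose that a stage $k$ is given. Write $u=u^k$, let
$s=w_{kL+1}\cdots w_{kL+L}$ be the corresponding block of $w$, and put
\[
\nu=\sum_{h=1}^Lp^{-h}M_{kL+h}.
\]
The entries of $\nu$ lie in $Q^{-1}\NN$. Moreover $\nu\leq\omega_k$ and
$\omega_{k+1}=Q(\omega_k-\nu)$.

Fix $i\in I$, and note that $p^{-h}/(Q-1)\leq1/Q$ for all $h\geq1$. Let
$\theta$ be a tile of color $i$ whose edge does not leave $v_k$. By (b) and
Lemma \ref{lem:flows}(2) we have $\nu(\theta)<1/Q$, and so $\nu(\theta)=0$.
We group the remaining tiles of color $i$ into the nonempty classes
\[
A_{h,l}=\{(\alpha,h,i,l)\mid\alpha\text{ leaves }v_k\},
\qquad1\leq h\leq L,\quad1\leq l\leq u_{h,i}.
\]
Again by (b) and Lemma \ref{lem:flows}(2), the sum $\nu(A_{h,l})$ of the
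values of $\nu$ on a class is less than $p^{-h}Q/(Q-1)\leq p^{-h}+1/Q$. Both
this sum and $p^{-h}$ lie in $Q^{-1}\NN$, hence
\begin{equation}\label{eq:allowance}
\nu(A_{h,l})\leq p^{-h}.
\end{equation}
Adding over the classes, the total value of $\nu$ on the tiles of color $i$ is
at most $[u]_i<1$. So none of $M_{kL+1},\ldots,M_{kL+L}$ has $Q$ or more tiles
of color $i$, and this total equals $[s]_i$. Thus
\begin{equation}\label{eq:block}
[s]_i\leq[u]_i\qquad\text{for all }i\in I.
\end{equation}

We now claim the following.
\begin{itemize}
\item[$(*)$] Let $i\in I$, and suppose that $s_{h,i}=u_{h,i}$ for all
$h\leq h_0$. Then for each $h\leq h_0$, the part of $M_{kL+h}$ of color $i$
consists of exactly one tile from each class $A_{h,l}$ with
$1\leq l\leq u_{h,i}$.
\end{itemize}
We use induction on $h$. A tile in $M_{kL+h}$ contributes $p^{-h}$ to $\nu$.
By \eqref{eq:allowance} it cannot belong to a class $A_{h',l}$ with $h'>h$.
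Nor can it belong to a class with $h'<h$, since by induction $M_{kL+h'}$
already contributes $p^{-h'}$ to that class. For the same reason, $M_{kL+h}$
has at most one tile from each $A_{h,l}$. There are $u_{h,i}$ such classes and
$s_{h,i}=u_{h,i}$ tiles, which proves $(*)$.

Every tile $\theta=(\alpha,h,i,l)$ provided by $(*)$ satisfies
$p^{-h}\leq\omega_k(\theta)<p^{-h}F(\alpha)$, so $F(\alpha)>1$. The values of
$F$ add up to $Q/(Q-1)\leq2$, so at most one edge has this property. Therefore
all the tiles provided by $(*)$, for all $i\in I$, have the same edge. We
distinguish two cases.

\medskip
\emph{Case 1: there are $i\in I$ and $h_0$ with $u_{h_0,i}\neq0$ and
$s_{h,i}=u_{h,i}$ for all $h\leq h_0$.}

Then $(*)$ provides at least one tile. Its edge $\alpha$ leaves $v_k$ and has
$F(\alpha)>1$. Since $u$ is not zero, $\alpha$ ends at a vertex of the form
$v_{k+1}=(B_{u^0\cdots u^k},u^{k+1})$. By Lemma \ref{lem:flows}(3),
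$F'=Q(F-1_\alpha)$ is a flow from $v_{k+1}$. Let
\[
I'=\{i\in I\mid[s]_i=[u]_i\}.
\]
For $i\in I'$, statement $(*)$ with $h_0=L$ gives
$\nu(\alpha',h,i,l)=p^{-h}1_\alpha(\alpha')$ for every tile $(\alpha',h,i,l)$
of color $i$. Subtracting this from (b) and multiplying by $Q$, we get (b) for
$\omega_{k+1}$, $F'$ and $I'$.

For $i\in I\setminus I'$, inequality \eqref{eq:block} gives
$[s]_i+Q^{-1}\leq[u]_i$. Hence
\[
t_i<g_i+Q^{-k}([s]_i+Q^{-1})\leq[u^0\cdots u^k]_i.
\]
The rest of (a) is clear, so we have constructed a stage $k+1$.

\medskip
\emph{Case 2: there are no such $i$ and $h_0$.}

For $i\in I$, let $h_i$ be the least $h$ with $u_{h,i}\neq0$, and put
$h_i=\infty$ if there is none. By \eqref{eq:block} we have $s_{h,i}=0$ for all
$h\leq L$ with $h<h_i$. If $h_i$ is finite, then \eqref{eq:block} also gives
$s_{h_i,i}\leq u_{h_i,i}$, and this inequality is strict because we are not in
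Case 1.

The $n+1$ intervals $(m,m+K]$ with $m\in\{0,K,\ldots,nK\}$ are disjoint. We
choose $m$ so that $(m,m+K]$ contains no $h_i$. Let $w'$ consist of the first
$kL+m$ letters of $u^0\cdots u^k$. Since $v_k$ is a vertex we have
$[u^0\cdots u^k]\in B$, and so $[w']\in B$. We compare $t$ with $[w']$ in each
coordinate.
\begin{itemize}
\item If $i\notin I$, then $t_i<g_i\leq[w']_i$.
\item If $i\in I$ and $h_i\leq m$, then the digits of $t_i$ and $[w']_i$ first
differ at the position $kL+h_i$, where that of $t_i$ is smaller. So
$t_i<[w']_i$.
\item If $i\in I$ and $h_i>m+K$, then $s_{h,i}=0$ for all $h\leq m+K$. So
$t_i<g_i+p^{-kL-m-K}=[w']_i+p^{-|w'|-K}$.
\end{itemize}
By \eqref{eq:open} we conclude that $t\in B$.

\medskip
Case 1 requires the block $s$ to be nonzero, so it can occur only finitely
many times. We therefore reach Case 2, and the proof is complete.
\end{proof}

\section{The constancy regions}

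We first realize a single wall, with only one test ideal on each side of it.

\begin{prop}\label{prop:wall}
Let $B\subseteq C$ be a nonempty admissible set. For every sufficiently large
power $q$ of $p$ there are a polynomial ring $R$ over $\FF_p$, nonzero
elements $f_1,\ldots,f_n\in R$, and a nonzero ideal $\fm$ generated by some of
the variables, such that for all $t\in C$
\[
\tau\big(f^{(\epsilon_1+p^{-n}t)/q}\big)=
\begin{cases}
R,&t\in B,\\
\fm,&t\notin B.
\end{cases}
\]
\end{prop}

\begin{proof}
We keep the notation of Section 3, and call the tiles of Definition
\ref{def:tiles} \emph{ordinary}. Take $c_\theta$ and $\beta_v$ as in Lemma
\ref{lem:inequalities}. Let $\gamma\geq1$ be an integer that bounds all their
coordinates, and let $q\geq(Q+1)\gamma$.

We use variables $x_1,\ldots,x_N,z$, and we add two kinds of \emph{special}
tiles, all of color $1$: a tile $\sigma_v$ for each initial vertex $v$, and a
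tile $\eta_k$ for each $1\leq k\leq N$. The exponents of the tiles are
\[
\begin{array}{c|c|c}
\text{tile}&\text{exponent of }x&\text{exponent of }z\\\hline
\theta\text{ ordinary}&c_\theta&q\\
\sigma_v&q\one-p^{-n}\beta_v&0\\
\eta_k&(q-\gamma)\one+\gamma\epsilon_k&0
\end{array}
\]
Let $f_1,\ldots,f_n$ be the corresponding polynomials \eqref{eq:f}, and let
$\fm=(x_1,\ldots,x_N,z)$. We write $\tilde c$ for the full exponent map, which
includes the special tiles and the variable $z$.

Both sides of the desired equality are right continuous in $t$, so we may
assume that $t=[w]$. The point $(\epsilon_1+p^{-n}t)/q$ is represented by a
word made of some zeros, the letter $\epsilon_1$, then $n$ zeros, and then
$w$. A tiling of this word consists of one tile $\theta_0$ of color $1$ and a
tiling of $w$, say of weight $\omega$. By Lemma \ref{lem:tilings}, our test
ideal $\tau$ is generated by the monomials in $x,z$ with exponents
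\begin{equation}\label{eq:generator}
\left\lfloor\frac{\tilde c_{\theta_0}+p^{-n}\tilde c(\omega)}{q}\right\rfloor.
\end{equation}

Suppose first that the tiling of $w$ uses only ordinary tiles. The entries of
$\omega$ add up to $t_1+\cdots+t_n<n<p^n$. So the $x$-coordinates of
$p^{-n}\tilde c(\omega)$ are less than $\gamma$, and its $z$-coordinate is
less than $q$. It follows that \eqref{eq:generator} gives the monomial $z$
when $\theta_0$ is ordinary, and the monomial $x_k$ when $\theta_0=\eta_k$.
Hence $\fm\subseteq\tau$. As $\tau$ is generated by monomials in $x,z$, it is
either $\fm$ or $R$.

If $t\in B$, then Proposition \ref{prop:complete} and Lemma
\ref{lem:inequalities} give an initial vertex $v$ and a tiling of $w$ by
ordinary tiles with $c(\omega)<\beta_v$. With $\theta_0=\sigma_v$ the exponent
\eqref{eq:generator} is zero, so $\tau=R$.

Conversely, suppose that $\tau=R$, so that \eqref{eq:generator} is zero for
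some $\theta_0$ and some tiling of $w$. The tile $\theta_0$ cannot be ordinary
or one of the $\eta_k$, because each of these has an exponent equal to $q$. So
$\theta_0=\sigma_v$ for some $v$, and the $x$-part of $\tilde c(\omega)$ is
less than $\beta_v$.

In the tiling of $w$, replace every special tile by $Q$ copies of a fixed
ordinary tile of color $1$. We get an overloaded tiling of $w$ by ordinary
tiles, of some weight $\omega'$. Every $x$-exponent of a special tile is at
least $q-\gamma\geq Q\gamma$, so the replacement does not increase the
$x$-exponents. Thus $c(\omega')<\beta_v$, that is, $\omega'\in U_v$.
Proposition \ref{prop:sound} now gives $t\in B$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Lambda$ be a finite partially ordered set. For a map
$\varphi:C\to\Lambda$ the following are equivalent.
\begin{enumerate}
\item The map $\varphi$ is admissible.
\item There are a regular domain $R$ essentially of finite type over a finite
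field of characteristic $p$, nonzero ideals $\fa_1,\ldots,\fa_n$, a vector
$b\in\NN^n$ and an integer $e\geq0$ such that for all $t,t'\in C$
\[
\tau(\fa^{(b+t)/p^e})\subseteq\tau(\fa^{(b+t')/p^e})
\Longleftrightarrow\varphi(t)\leq\varphi(t').
\]
\item Condition \textup{(2)} holds with $R$ a polynomial ring over $\FF_p$ and
with all the $\fa_i$ principal.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Proposition
\ref{prop:necessary}. Assume (1). For each $\ell\in\Lambda$, the set
\[
B(\ell)=\{t\in C\mid\varphi(t)\not\leq\ell\}
\]
is admissible. Let $\Lambda'$ be the set of those $\ell$ for which it is
nonempty. We apply Proposition \ref{prop:wall} to each $B(\ell)$ with
$\ell\in\Lambda'$, using the same $q$ and disjoint sets of variables. This
gives polynomials $f_{\ell,i}$ and ideals $\fm_\ell$. In the polynomial ring
on all these variables put
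\[
f_i=\prod_{\ell\in\Lambda'}f_{\ell,i},\qquad b=p^n\epsilon_1,\qquad p^e=p^nq.
\]

By \eqref{eq:root}, the operation $g\mapsto(g)^{[1/p^m]}$ is multiplicative on
polynomials in disjoint sets of variables. Using \eqref{eq:principal} and right
continuity, we get
\[
\tau(f^{(b+t)/p^e})=\prod_{\ell\in\Lambda',\ \varphi(t)\leq\ell}\fm_\ell
\qquad\text{for all }t\in C.
\]
The $\fm_\ell$ are prime ideals, and none contains another. So the ideal at
$t$ is contained in the ideal at $t'$ if and only if $\varphi(t')\leq\ell$
implies $\varphi(t)\leq\ell$ for all $\ell\in\Lambda'$. For
$\ell\notin\Lambda'$ this implication is automatic. The condition is therefore
equivalent to $\varphi(t)\leq\varphi(t')$.
\end{proof}

We say that a bounded set $B\subseteq\RR_{\geq0}^n$ is a \emph{$p$-fractal}
if, for large $k$, the characteristic function of $p^{-k}B\subseteq C$ is a
$p$-fractal. This does not depend on $k$.

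\begin{cor}\label{cor:BJ}
For a bounded set $B\subseteq\RR_{\geq0}^n$ the following are equivalent.
\begin{enumerate}
\item The set $B$ is a downward closed $p$-fractal and is open in
$\RR_{\geq0}^n$.
\item We have $B=B^J(\fa)$ for an ideal $J$ and nonzero ideals
$\fa_1,\ldots,\fa_n$ in a regular domain essentially of finite type over a
finite field of characteristic $p$.
\item We have $B=B^J(f)$ for an ideal $J$ and nonzero elements
$f_1,\ldots,f_n$ of a polynomial ring over $\FF_p$.
\end{enumerate}
\end{cor}

\begin{proof}
Again (3) implies (2), and (2) implies (1) by Proposition
\ref{prop:necessary}. Assume (1). If $B$ is empty, take $J$ to be the unit
ideal. Otherwise choose $k\geq0$ so that $B'=p^{-k}B\subseteq[0,1/2]^n$. Apply
Proposition \ref{prop:wall} to $B'$, and put $b=p^n\epsilon_1$ and $p^e=p^nq$.
By \eqref{eq:principal}, for $t\in C$ we have
\[
t\in B'\Longleftrightarrow
\big(f^b\tau(f^t)\big)^{[1/p^e]}\not\subseteq\fm
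\Longleftrightarrow\tau(f^t)\not\subseteq J',
\qquad\text{where }J'=(\fm^{[p^e]}:f^b).
\]
So the downward closed set $B^{J'}(f)$ meets $C$ in $B'$. Since
$B'\subseteq[0,1/2]^n$, this forces $B^{J'}(f)=B'$. By Proposition
\ref{prop:facts}(2), the ideal $J=(J')^{[p^k]}$ satisfies $B^J(f)=p^kB'=B$.
\end{proof}

\section{The set of $F$-pure thresholds}

For a nonzero nonunit $f$ in an $F$-finite regular domain $R$, the $F$-pure
threshold is $\fpt(f)=\sup\{t\mid\tau(f^t)=R\}$. In this section $n=1$, and we
describe the whole first constancy region, without passing to a smaller cube.

For $\mu\in(0,1]$ put
\[
d(\mu)=\lceil p\mu\rceil-1\in\{0,\ldots,p-1\},\qquad
\sigma(\mu)=p\mu-d(\mu)\in(0,1].
\]
Thus $d(\mu)$ is the first digit of the nonterminating expansion of $\mu$ in
base $p$, and $\sigma$ is the shift of this expansion.

\begin{thm}\label{thm:fpt}
For $\lambda\in(0,1]$ the following are equivalent.
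\begin{enumerate}
\item We have $\lambda=\fpt(f)$ for an element $f$ of an $F$-finite regular
domain of characteristic $p$.
\item The number $\lambda$ is rational, and
$\lambda\notin\big(\frac{a}{p^e},\frac{a}{p^e-1}\big)$ for all $e\geq1$ and
all integers $0\leq a<p^e$.
\item The number $\lambda$ is rational, and $\sigma^e(\lambda)\geq\lambda$ for
all $e\geq1$.
\item We have $\lambda=\fpt(f)$ for a polynomial $f$ over $\FF_p$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (4) implies (1). That (1) implies (2) is \cite[Theorem 1.1 and
Proposition 4.3]{BMS2}. Assume (2), and let $a=\lceil p^e\lambda\rceil-1$.
Then $\lambda>a/p^e$, so $\lambda\geq a/(p^e-1)$. This says that
$\sigma^e(\lambda)=p^e\lambda-a\geq\lambda$, which is (3).

Now assume (3). Put $\lambda_j=\sigma^j(\lambda)$. The orbit
$O=\{\lambda_j\mid j\geq0\}$ is finite, and $\lambda$ is its least element.
Let $\Pi\subseteq\RR^O$ be the set of functions $\rho$ such that
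\[
\rho(\lambda)=1,\qquad\rho(\mu)\geq1,\qquad
\rho(\sigma(\mu))\leq p\,\rho(\mu)\qquad\text{for all }\mu\in O,
\]
with equality in the last condition whenever $d(\mu)=0$. This is a polytope,
since $\rho(\lambda_j)\leq p^j$. By (3), it contains the function
$\rho^*(\mu)=\mu/\lambda$.

We claim that every vertex $\rho$ of $\Pi$ is integral. Join $\mu$ to
$\sigma(\mu)$ whenever $\rho(\sigma(\mu))=p\,\rho(\mu)$. Every connected
component of the resulting graph contains a point where $\rho=1$. Otherwise we
could multiply $\rho$ on that component by $1\pm\varepsilon$ and stay in
$\Pi$. So each value of $\rho$ is a power of $p$ with exponent in $\ZZ$, and
it is at least $1$. This proves the claim.

We take as tiles the pairs $(\mu,l)$ with $\mu\in O$ and $1\leq l\leq d(\mu)$.
There is at least one, because $\lambda>0$. Let $\mathcal{K}$ be the set of
functions $\kappa$ that choose an element $\kappa(\mu)\in\{1,\ldots,d(\mu)\}$
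for each $\mu\in O$ with $d(\mu)>0$. We take one variable $x_{\rho,\kappa}$
for each vertex $\rho$ of $\Pi$ and each $\kappa\in\mathcal{K}$. Its exponent
in the tile $(\mu,l)$ is the nonnegative integer
\[
c_{(\mu,l)}(\rho,\kappa)=
\begin{cases}
p\,\rho(\mu)-\rho(\sigma(\mu)),&l=\kappa(\mu),\\
0,&l\neq\kappa(\mu).
\end{cases}
\]
Let $f$ be the polynomial \eqref{eq:f}. We show that $\fpt(f)=\lambda$.

Let $w=d(\lambda_0)\cdots d(\lambda_{m-1})$, so that
$[w]=\lambda-p^{-m}\lambda_m$. Let $M_j$ contain one copy of each tile
$(\lambda_{j-1},l)$. This is a tiling of $w$. The $(\rho,\kappa)$-coordinate
of $c(M_j)$ is $p\,\rho(\lambda_{j-1})-\rho(\lambda_j)$; when
$d(\lambda_{j-1})=0$ this holds because both numbers are zero. So the weight
$\omega$ of the tiling satisfies
\[
c(\omega)(\rho,\kappa)
=\sum_{j=1}^mp^{-j}\big(p\,\rho(\lambda_{j-1})-\rho(\lambda_j)\big)
=1-p^{-m}\rho(\lambda_m)<1.
\]
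By Lemma \ref{lem:tilings}, $\tau(f^{[w]})$ is the unit ideal. Letting $m$
grow, we get $\fpt(f)\geq\lambda$.

For the reverse inequality, write $\rho^*=\sum_\rho m_\rho\,\rho$ as a convex
combination of the vertices, and give the variable $x_{\rho,\kappa}$ the mass
$m_\rho/|\mathcal{K}|$. These masses add up to $1$. With respect to them, the
average exponent of any tile $(\mu,l)$ is
\[
\frac{p\,\rho^*(\mu)-\rho^*(\sigma(\mu))}{d(\mu)}
=\frac{p\mu-\sigma(\mu)}{\lambda\,d(\mu)}=\frac1\lambda.
\]
So if $\omega$ is the weight of a tiling of any word $w$, then the average of
the coordinates of $c(\omega)$ is $[w]/\lambda$. If $[w]\geq\lambda$, some
coordinate is at least $1$, and $\tau(f^{[w]})$ is a proper ideal by Lemma
\ref{lem:tilings}. As also $\tau(f^1)=(f)$ is proper, we conclude that
$\fpt(f)\leq\lambda$.
\end{proof}

\begin{cor}
If $m$ is prime to $p$, then the number of $F$-pure thresholds of
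hypersurfaces of characteristic $p$ that lie in $\frac1m\ZZ$ equals the number
of irreducible factors of $x^m-1$ over $\FF_p$. A number $\lambda\in(0,1]$ is
the $F$-pure threshold of a hypersurface in every positive characteristic if
and only if $1/\lambda$ is an integer.
\end{cor}

\begin{proof}
On the set $\{\frac1m,\ldots,\frac mm\}$, the map $\sigma$ acts as
multiplication by $p$ on $\ZZ/m\ZZ$. By Theorem \ref{thm:fpt}, each orbit
contains exactly one threshold, namely its least element. The orbits
correspond to the irreducible factors of $x^m-1$.

For the second assertion, note that $\fpt(x^m)=1/m$ in every characteristic.
Suppose that $\lambda=a/m$ in lowest terms with $a>1$. By Dirichlet's theorem
there is a prime $p$ with $pa\equiv1\pmod m$. For this prime
$\sigma(\lambda)=1/m<\lambda$.
\end{proof}

\begin{rem}\label{rem:window}
Theorem \ref{thm:fpt} shows that in Theorem \ref{thm:main}(3) we cannot always
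take the cube to be $C$ itself. For any $n$, the region
$\{t\mid\tau(f^t)=R\}$ has a global property that a general admissible set
lacks: if it contains $b/q$ and $t$, with $b\in\NN^n$, then it contains
$(b+t)/q$. This is immediate from \eqref{eq:principal}. For $n\geq2$ we do not
know the full list of such global conditions.
\end{rem}

\section{Some examples}

\begin{example}
(Infinitely many components) Let $p=3$, let $Z\subseteq[0,1]$ be the middle
thirds Cantor set, and consider the subsets of $[0,1)^2$
\[
B'=\{t\mid t_1<z<1-t_2\text{ for some }z\in Z\}
\ \subseteq\ B=\{t\mid t_1+t_2<1\}.
\]
Both are open and downward closed. Each $B_w$ is one of $\emptyset$, $B$, $C$.
By the self-similarity of $Z$, each $B'_w$ is one of $\emptyset$, $B'$, $C$.
So the function with value $2$ on $B'$, value $1$ on $B\setminus B'$, and
value $0$ elsewhere is admissible.

The set $B\setminus B'$ is the disjoint union of the triangles
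\[
\{t\mid t_1\geq a,\ t_2\geq1-a',\ t_1+t_2<1\},
\]
where $(a,a')$ runs over the gaps of $Z$. By Theorem \ref{thm:main}, there are
two polynomials over $\FF_3$ and a square in which their mixed test ideals
take exactly three values. The middle constancy region meets this square in
infinitely many connected components.
\end{example}

\begin{example}
(Self-similar sets of corners) Let $D\subseteq\Sigma$ be a nonempty set of
letters that all have the same positive coordinate sum. Let $Z$ be the compact
set of all sums $\sum_{j\geq1}p^{-j}d_j$ with $d_j\in D$, and put
\[
B=\{t\in C\mid\text{there is no }z\in Z\text{ with }z\leq t\}.
\]
This set is nonempty, open and downward closed. Let $w$ be a word of length
$m$. The points of $Z$ have the form $[w']+p^{-m}z'$, with $w'\in D^m$ and
$z'\in Z$. Such a point is at most $[w]+p^{-m}t$ if and only if $[w']\leq[w]$,
and $z'_i\leq t_i$ for all $i$ with $[w']_i=[w]_i$. So $B_w$ is determined by
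a family of subsets of $\{1,\ldots,n\}$, and $B$ is admissible.

The set $Z$ lies in a hyperplane on which $t_1+\cdots+t_n$ is constant. Hence
the minimal points of $C\setminus B$ are exactly the points of $Z\cap C$. By
Proposition \ref{prop:wall}, they are the corners of a wall of the first
constancy region. For $p=2$ and $D=\{\epsilon_1,\epsilon_2,\epsilon_3\}$, the
set $Z$ is a Sierpi\'nski triangle. For $p=3$ and
$D=\{(a,a',2-a,2-a')\mid(a,a')\neq(1,1)\}$, it is a Sierpi\'nski carpet.
\end{example}

\begin{example}
(Thresholds with denominator $7$) For $p=2$, the orbits of $\sigma$ on
$\{\frac17,\ldots,\frac77\}$ are $\{\frac17,\frac27,\frac47\}$,
$\{\frac37,\frac67,\frac57\}$ and $\{1\}$. So the only thresholds in
$\frac17\ZZ$ are $\frac17$, $\frac37$ and $1$.

For $\lambda=\frac37$, the digits of $\frac37,\frac67,\frac57$ are $0,1,1$.
The polytope $\Pi$ is the segment given by $\rho(\frac37)=1$,
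$\rho(\frac67)=2$ and $1\leq\rho(\frac57)\leq4$. Its two vertices give two
variables $x_1,x_2$, and the proof of Theorem \ref{thm:fpt} produces
\[
f=y_1x_1^3+y_2x_1x_2^7,\qquad\fpt(f)=\tfrac37.
\]
\end{example}

\begin{thebibliography}{BMS2}

\bibitem[AAD]{AAD} M. Alberich-Carrami\~nana, J. \`Alvarez Montaner and
F. Dachs-Cadefau, \emph{Constancy regions of mixed multiplier ideals in
two-dimensional local rings with rational singularities}, arXiv:1605.01359.

\bibitem[BL]{BL} W. Badilla-C\'espedes and E. Le\'on-Cardenal, \emph{$F$-pure
thresholds and $F$-volumes of some non principal ideals}, arXiv:2305.00571.

\bibitem[BNR]{BNR} W. Badilla-C\'espedes, L. N\'u\~nez-Betancourt and
S. Rodr\'iguez-Villalobos, \emph{$F$-volumes}, arXiv:1912.03710.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith,
\emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J.
\textbf{57} (2008), 43--61.

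\bibitem[BMS2]{BMS2} M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith,
\emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361}
(2009), 6549--6565.

\bibitem[CS]{CS} J. Carvajal-Rojas and A. St\"abler, \emph{Pulling back
Cartier structures along regular maps}, arXiv:2604.18568.

\bibitem[HY]{HY} N. Hara and K. Yoshida, \emph{A generalization of tight
closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
3143--3174.

\bibitem[Her]{Her} D. J. Hern\'andez, \emph{$F$-purity of hypersurfaces},
Math. Res. Lett. \textbf{19} (2012), 389--401.

\bibitem[Her2]{Her2} D. J. Hern\'andez, \emph{$F$-purity versus log canonicity
for polynomials}, Nagoya Math. J. \textbf{224} (2016), 10--36.

\bibitem[HT]{HT} D. J. Hern\'andez and P. Teixeira, \emph{$F$-threshold
functions: syzygy gap fractals and the two-variable homogeneous case},
J. Symbolic Comput. \textbf{80} (2017), 451--483.

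\bibitem[HTW]{HTW} D. J. Hern\'andez, P. Teixeira and E. E. Witt,
\emph{Frobenius powers}, Math. Z. \textbf{296} (2020), 541--572.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II},
Springer, 2004.

\bibitem[MT]{MT} P. Monsky and P. Teixeira, \emph{$p$-fractals and power
series I. Some 2 variable results}, J. Algebra \textbf{280} (2004), 505--536.

\bibitem[Per]{Per} F. P\'erez, \emph{On the constancy regions for mixed test
ideals}, J. Algebra \textbf{396} (2013), 82--97; arXiv:1208.5158.

\bibitem[Put]{Put} M. L. Puterman, \emph{Markov decision processes: discrete
stochastic dynamic programming}, Wiley, 1994.

\bibitem[ST]{ST} T. Shibuta and S. Takagi, \emph{Log canonical thresholds of
binomial ideals}, Manuscripta Math. \textbf{130} (2009), 45--61.

\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry:
badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006),
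569--590.

\end{thebibliography}

\end{document}
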